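# Strong log-concavity of the Pan–Zeng polynomials of even-odd descent permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Zeng found a continued fraction for an eight-variable refinement of the median Genocchi numbers. They proved that its $(p,q)$-specialization has $\gamma$-coefficients $(p+q)^{2k}d_{n,k}$ with $d_{n,k}\in\mathbb N[p,q]$. We prove that $d_{n,k}d_{n,l}-d_{n,k-1}d_{n,l+1}$ is Schur positive in $p,q$ for all $0\le k\le l$. The case $k=0$ contains their positivity theorem. Our result remains true when the whole set of descent tops and bottoms is recorded, and it also holds for Brändén's $(p,q)$-Eulerian polynomials. We prove related inequalities for the full eight-variable polynomial.

## 1. Introduction

Let $\mathcal X_{2n}$ be the set of permutations of $\{1,\dots,2n\}$ in which every descent $\sigma_i>\sigma_{i+1}$ has even top $\sigma_i$ and odd bottom $\sigma_{i+1}$. Let $S(\sigma)$ be the set of descent tops and bottoms.

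The *type* $\tau_j(\sigma)$ is $L$, $U$, $D$ or $M$ according as $S(\sigma)\cap\{2j-1,2j\}$ is $\varnothing$, $\{2j-1\}$, $\{2j\}$ or $\{2j-1,2j\}$. Let $u$ count the types $U$ and $\operatorname{dom}$ the types $M$, so that $\operatorname{des}=u+\operatorname{dom}$.

A descent *embraces* a letter if the letter's value lies strictly between its top and bottom. The statistic $(2\text{-}31)$ counts the embracings in which the descent is to the right of the letter, and $(31\text{-}2)$ those in which it is to the left. Let lema and loma count the even and the odd left-to-right maxima. Let remi and romi count the even and the odd right-to-left minima. The Pan–Zeng polynomial is
$$
X_n=\sum_kX_{n,k}t^k=\sum_{\sigma\in\mathcal X_{2n}}a^{\rm lema}\,\bar a^{\rm loma}\,b^{\rm romi}\,\bar b^{\rm remi}\,p^{(2\text{-}31)}q^{(31\text{-}2)}\,y^{\rm dom}\,t^{\rm des}.
$$

Put $[m]=(p^m-q^m)/(p-q)$ and $A_0=B_0=0$. For $m\ge1$ put
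$$
\begin{aligned}
A_m&=ap^{m-1}+q[m-1], & A_m^*&=\bar bA_m+(1-\bar b)pA_{m-1},\\
B_m&=bq^{m-1}+p[m-1], & B_m^*&=\bar aB_m+(1-\bar a)qB_{m-1}.
\end{aligned}
$$

### Previous results

Pan and Zeng [PZ] proved that the generating function of $X_n$ is the J-fraction with level weights $A^*_mB^*_m+tyA_mB_m$ and partial numerator weights $tA_mB_mA^*_{m+1}B^*_{m+1}$, for $m\ge1$. They deduced a conjecture of Lazar and Wachs [LW] on cycles of even-odd drop permutations. Refining the $\gamma$-positivity theorem of Eu, Fu, Lai and Lo [EFLL], they also proved
$$
X_n\big|_{a=\bar a=b=\bar b=1}=\sum_k(p+q)^{2k}d_{n,k}\,t^k(1+yt)^{n-2k},\qquad d_{n,k}\in\mathbb N[p,q],\tag{1}
$$
with a combinatorial interpretation of $d_{n,k}$. The Eulerian analogue of the divisibility in (1) was conjectured by Brändén [Br] and proved by Shin and Zeng [SZ].

Lin and Yan [LY] proved the Lazar–Wachs conjecture bijectively, and for multisets. Deb and Sokal [DS] and Deb [De] obtained continued fractions for the related D-permutations in infinitely many variables. Xu and Zeng [XZ] refined the Eulerian $\gamma$-expansions further.

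For the shape of the coefficient sequence in $t$ at general $p,q$, the best previous result I know is (1). It gives unimodality at $y=1$, but not log-concavity. Log-concavity of a $\gamma$-vector without internal zeros is strictly stronger than log-concavity of the polynomial [FPV]. The closest recent work is Defant's theorem [Df] that descent polynomials of stack-sorting fibers are ultra-log-concave. It gives numerical inequalities for a different family.

### New results

A *cone* $\mathcal C$ is a subset of a commutative ring that contains $0$ and $1$ and is closed under sums and products. Write $f\succeq g$ if $f-g\in\mathcal C$. Call $\sum_kf_kt^k$ *$\mathcal C$-log-concave* if
$$
f_kf_l-f_{k-1}f_{l+1}\in\mathcal C\qquad\text{for all }0\le k\le l,
$$
where $f_{-1}=0$. For $\mathcal C=\mathbb N[q]$ this is the usual strong $q$-log-concavity.

Let $\mathcal S\subset\mathbb N[p,q]$ be the cone of Schur positive polynomials in $p,q$. Its elements are the sums of terms $(pq)^i[j]$ with $i\ge0$ and $j\ge1$.

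**Theorem 1.** *Let $z_{j,\tau}$, for $1\le j\le n$ and $\tau\in\{L,U,D,M\}$, be independent indeterminates. Then*
$$
F_n(t)=\sum_{\sigma\in\mathcal X_{2n}}\frac{p^{(2\text{-}31)\sigma}\,q^{(31\text{-}2)\sigma}}{(p+q)^{2u(\sigma)}}\;t^{\operatorname{des}\sigma}\prod_{j=1}^nz_{j,\tau_j(\sigma)}
$$
*has coefficients in $\mathcal S[z]$ and is $\mathcal S[z]$-log-concave. In particular:*

1. *$d_{n,k}d_{n,l}-d_{n,k-1}d_{n,l+1}$ is Schur positive for all $0\le k\le l$;*
2. *the polynomial (1) is $\mathcal S[y]$-log-concave.*

Since $d_{n,0}=1$, the case $k=0$ of part 1 gives $d_{n,l}\in\mathcal S\subset\mathbb N[p,q]$. This contains the divisibility and positivity asserted in (1). Section 5 proves the Eulerian analogue at the same time.

The next theorem covers all eight variables.

**Theorem 2.** *The polynomial $X_n$ is $\mathcal C$-log-concave for the cone $\mathcal C$ generated by*
$$
p,\ \ q,\ \ a,\ \ b,\ \ \bar a,\ \ 1-\bar a,\ \ \bar b,\ \ 1-\bar b,\ \ y,\ \ 1-y,\ \ ap+(1-a)q,\ \ bq+(1-b)p.\tag{2}
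$$
*In particular, for fixed $a,\bar a,b,\bar b,y\in[0,1]$ and $k\le l$, the polynomial $X_{n,k}X_{n,l}-X_{n,k-1}X_{n,l+1}$ has nonnegative coefficients in $p,q$.*

**Theorem 3.** *Let $y=1$.*

**(a)** *Suppose $p,q,a,\bar a,b,\bar b$ are positive reals and all the quantities (2) are nonnegative. Then the sequence $X_{n,k}/\binom nk$ is log-concave.*

**(b)** *Suppose $p=q$, and either $a=\bar a=1$ or $b=\bar b=1$. Then $X_n$ is $\mathbb N[p,a,\bar a,b,\bar b]$-log-concave. For positive values of the remaining parameters it has only real zeros.*

By Foata's fundamental transformation, part (b) applies to the polynomial $\sum a^{\rm cyc}t^{\rm drop}$ over the even-odd drop permutations of Lazar and Wachs.

Theorems 1 and 2 are the main contribution. The real-rootedness in Theorem 3(b) uses the standard stability method. Its special case with all parameters equal to $1$ can also be read off from the stable Eulerian polynomials of [BHVW].

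## 2. The weight of a signature

For $S\subseteq\{1,\dots,2n\}$ put
$$
m_i=1+\#\{j\in S:j\le i,\ j\text{ odd}\}-\#\{j\in S:j\le i,\ j\text{ even}\}.
$$
Call $S$ a *signature* if all $m_i\ge1$ and $m_{2n}=1$. Let $W(S)$ be the total weight in $X_n$, at $y=t=1$, of the permutations with $S(\sigma)=S$. For $m\ge1$ define
$$
\bigl(\omega_i(2m),\ \omega_i(2m+1)\bigr)=\begin{cases}(B_m^*,\ B_m)&i\text{ odd},\\ (A_m^*,\ A_m)&i\text{ even}.\end{cases}
$$

The following lemma is the Françon–Viennot encoding [FV] that underlies [PZ]. We include a proof for completeness.

**Lemma 4.** *The sets $S(\sigma)$ are exactly the signatures, and*
$$
W(S)=\prod_{i=1}^{2n}\omega_i(m_{i-1}+m_i).\tag{3}
$$

*Proof.* Append a letter $\infty$ to $\sigma$. At stage $i$, replace each maximal factor of letters greater than $i$ by a slot $\sqcup$. Stage $0$ is a single slot. Stage $i$ arises from stage $i-1$ by replacing one slot with

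- $i\,\sqcup$, if $i\notin S$;
- $\sqcup\,i\,\sqcup$, if $i\in S$ is odd;
- $i$, if $i\in S$ is even, in which case the last slot cannot be used.

Thus stage $i$ has $m_i$ slots, and $S(\sigma)$ is a signature. Conversely, given a signature $S$, each sequence of such choices produces exactly one $\sigma\in\mathcal X_{2n}$ with $S(\sigma)=S$.

Suppose $i$ uses the $j$th of $m$ slots, counted from the left. The descents embracing $i$ correspond to the slots of stage $i$ that are immediately followed by a letter less than $i$. There are $j-1$ of these to the left of $i$. There are $m-j$ to its right, or $m-1-j$ if $i\in S$ is even.

The letter $i$ is a left-to-right maximum exactly when $j=1$ and $i$ is not an odd element of $S$. It is a right-to-left minimum exactly when $j=m$.

Now sum over $j$. For odd $i$ we get $B_m^*$ if $i\notin S$ and $B_m$ if $i\in S$. For even $i$ we get $A_m^*$ if $i\notin S$ and $A_{m-1}$ if $i\in S$. ∎

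When $a=\bar a=b=\bar b=1$, the letters $2j-1$ and $2j$ contribute $[m_{2j-2}]$ and $[m_{2j}]$. In that case
$$
W(S)=\prod_{j=0}^n[m_{2j}]^2.\tag{4}
$$

## 3. Signed walks in a tube

Fix vectors $v_1,\dots,v_N$ in
$$
V=\{(0,0),\ \pm(1,1),\ \pm(1,-1),\ \pm(2,0),\ \pm(0,2)\}.
$$
A *signing* is a sequence $\varepsilon\in\{\pm1\}^N$ with $\varepsilon_i=1$ whenever $v_i=0$. Write
$$
(x_i,s_i)=\varepsilon_1v_1+\dots+\varepsilon_iv_i,\qquad x_0=0.
$$
A *tube* is the set of signings satisfying given bounds $|x_i|\le R_i$ for $1\le i\le N$, where $R_i\in[0,\infty]$. An intersection of tubes is a tube.

**Lemma 5.** *Let $n(s)$ be the number of signings in a given tube with $(x_N,s_N)=(0,s)$. Then $n(s)\ge n(s+4)$ for every $s\ge0$.*

The proof decomposes the distribution of the walk into centrally symmetric sets. It is a lattice counterpart of an idea of Sherman [Sh] for convex bodies.

*Proof.* On $\mathbb Z^2$, with coordinates $(\alpha,\beta)$, consider the four linear forms
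$$
\Phi=\{\alpha,\ \beta,\ f_+=\alpha+\beta,\ f_-=\alpha-\beta\}.
$$
An *octagon* is a finite, possibly empty, set
$$
\{P\in\mathbb Z^2:a_f\le f(P)\le b_f\text{ for all }f\in\Phi\}.
$$
A *grid* is a set
$$
\{P_0+i(1,1)+j(1,-1):0\le i\le I,\ 0\le j\le J\},
$$
with $P_0\in\mathbb Z^2$ and integers $i,j,I,J$. A *tile* is an octagon or a grid. Both classes are invariant under lattice translations and the symmetries of the square. The intersection of a tile with a strip $\{c\le f_+\le c'\}$ is a tile.

*Step 1: a nonempty octagon $K$ is a grid or is connected by horizontal and vertical unit steps.*

Take $P,P'\in K$. After a symmetry, $P'-P=(\alpha,\beta)$ with $\alpha\ge\beta\ge0$. Every form in $\Phi$ is nonnegative on $(1,0)$ and on $(1,1)$. Hence $K$ contains all the points
$$
P+i(1,0)+j(1,1),\qquad 0\le i\le\alpha-\beta,\quad 0\le j\le\beta.\tag{5}
$$
If $\alpha>\beta$, these points connect $P$ to $P'$ by unit steps. This applies whenever $f_+(P)$ and $f_+(P')$ have opposite parity. So $K$ is connected if both parities occur.

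Otherwise $K$ contains no unit step, so any two of its points lie on a common line of slope $\pm1$. A triangle has three side directions, so $K$ is collinear. By (5) it consists of consecutive lattice points of its line, and is therefore a grid.

*Step 2: if $K$ is a tile and $e\in\{-1,0,1\}^2$ is nonzero, then $K\cup(K+e)$ and $K\cap(K+e)$ are tiles.*

We may assume that $K$ is nonempty and that $e=(1,1)$ or $e=(1,0)$.

Let $K$ be a grid. For $e=(1,1)$, both sets are grids or empty. For $e=(1,0)$ the intersection is empty. Since $f_+\equiv f_-\pmod2$, the union is the octagon
$$
\{P:0\le f_+(P-P_0)\le2I+1,\ \ 0\le f_-(P-P_0)\le2J+1\}.
$$

By Step 1, it remains to treat a connected octagon $K$. The intersection is clearly an octagon. Choose $a_f=\min f(K)$ and $b_f=\max f(K)$. Let $K'$ be the octagon with bounds
$$
a_f+\min(0,f(e))\le f\le b_f+\max(0,f(e))\qquad(f\in\Phi).
$$
Let $f_0\in\Phi$ be the form that vanishes on $e$. A unit step changes $f_0$ by at most $1$, so $f_0$ takes every integer value from $a_{f_0}$ to $b_{f_0}$ on $K$. Hence every lattice line $P+\mathbb Ze$ that meets $K'$ also meets $K$.

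On such a line, the constraint of $K$ given by $f\ne f_0$ confines the parameter $i$ of $P+ie$ to a real interval. The corresponding constraint of $K'$ has the same lower endpoint and an upper endpoint larger by $1$. So if $K$ meets the line in the nonempty range $i_0\le i\le i_1$, then $K'$ meets it in $i_0\le i\le i_1+1$. Thus $K'=K\cup(K+e)$.

*Step 3: the walk.*

Write $v_i=\alpha_i(1,1)+\beta_i(1,-1)$, and let $e_i=(\alpha_i,\beta_i)\in\{-1,0,1\}^2$. Put
$$
P_i=\sum_{j\le i,\ \varepsilon_j=1}e_j,\qquad c_i=\frac12\sum_{j\le i}e_j.
$$
Then $x_i=2f_+(P_i-c_i)$ and $s_i=2f_-(P_i-c_i)$.

Let $G_i(P)$ count the initial signings $(\varepsilon_1,\dots,\varepsilon_i)$ that satisfy the first $i$ bounds and have $P_i=P$. We claim that $G_i$ is a sum of indicator functions of tiles that are centrally symmetric about $c_i$. This is clear for $i=0$.

If $e_i\neq0$, the $i$th step replaces each summand $\mathbf 1_K$ of $G_{i-1}$ by
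$$
\mathbf 1_K+\mathbf 1_{K+e_i}=\mathbf 1_{K\cup(K+e_i)}+\mathbf 1_{K\cap(K+e_i)}.
$$
The two sets on the right are tiles by Step 2. They are symmetric about $c_i$, because reflection in $c_i$ exchanges $K$ and $K+e_i$. If $e_i=0$, the step changes nothing. The $i$th bound then intersects every tile with the symmetric strip $|f_+(P-c_i)|\le R_i/2$. This proves the claim.

Finally, each tile of $G_N$ meets the line $f_+(P-c_N)=0$ in a symmetric set of consecutive lattice points. If this set is nonempty, the corresponding values of $s_N$ form a progression $-h,-h+4,\dots,h$. If the progression contains $s+4$ and $s\ge0$, then it contains $s$. ∎

## 4. Pairs of paths

Identify the four types with the vectors
$$
L=(0,0),\qquad U=(1,1),\qquad D=(-1,1),\qquad M=(0,2).
$$
The difference of any two lies in $V$.

For a word $\pi$ of length $N$ in these letters, let the *height* $h_i$ be $1$ plus the number of $U$'s minus the number of $D$'s among its first $i$ letters. Call $\pi$ a *path* if all $h_i\ge1$ and $h_N=1$. Its *degree* is $\#U+\#M$. The letters of a path sum to $(0,2\deg\pi)$.

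The *fibre* of an ordered pair of paths of length $N$ consists of all pairs of paths obtained by exchanging their letters at some set of positions. Fibres partition the set of ordered pairs.

Fix a base pair in a fibre, and let $v_i$ be the difference of its $i$th letters. Encode an exchange of unequal letters at position $i$ by $\varepsilon_i=-1$. For the resulting words $\pi,\pi'$, the sums $H_i=h_i+h_i'$ do not depend on $\varepsilon$, and $x_i=h_i-h_i'$. Both words are paths exactly when $|x_i|\le H_i-2$ for all $i$; note that $H_N=2$. So the fibre is a tube. On it, $\deg\pi+\deg\pi'$ is constant and
$$
x_N=0,\qquad s_N=2(\deg\pi-\deg\pi').\tag{6}
$$

Fix a cone $\mathcal C$. A function on a fibre is *tubular* if it is a linear combination, with coefficients in $\mathcal C$, of indicator functions of tubes contained in the fibre. Products of tubular functions are tubular.

Call a sequence $\omega(2),\omega(3),\dots$ in $\mathcal C$ *admissible* if
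$$
\omega(j)\omega(j')\succeq\omega(j-\delta)\omega(j'+\delta)\qquad(2+\delta\le j\le j'),\tag{7}
$$
where $\delta=2$ if $j'-j$ is even and $\delta=1$ if it is odd.

**Lemma 6.**

**(a)** *Let $g$ be tubular on a fibre and let $k\le l$. Then, summing over pairs in the fibre,*
$$
\sum_{(\deg\pi,\deg\pi')=(l,k)}g\ \succeq\sum_{(\deg\pi,\deg\pi')=(l+1,k-1)}g.\tag{8}
$$

**(b)** *If $\omega$ is admissible, then $\omega(h_{i-1}+h_i)\,\omega(h'_{i-1}+h'_i)$ is tubular on every fibre, for each $i$.*

*Proof.* (a) Both sums are empty unless the total degree on the fibre is $k+l$. In that case use (6), and apply Lemma 5 with $s=2(l-k)$ to each tube.

(b) Let $j\le j'$ be the two arguments of $\omega$, in increasing order. Their sum is constant on the fibre. So is the number of odd ones among them, since an argument is odd exactly when the corresponding letter is $U$ or $D$. Hence any two values of $(j,j')$ are linked by the moves in (7). The product is therefore a $\succeq$-decreasing function $g(\rho)\in\mathcal C$ of
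$$
\rho=j'-j=|x_{i-1}+x_i|=2\max(|x_{i-1}|,|x_i|)-|x_i-x_{i-1}|.
$$
The last term is constant on the fibre, so an upper bound on $\rho$ defines a tube. If $\rho_1<\dots<\rho_r$ are the values of $\rho$, then
$$
g=g(\rho_r)+\sum_{e<r}\bigl(g(\rho_e)-g(\rho_{e+1})\bigr)\mathbf 1_{\{\rho\le\rho_e\}},
$$
which is tubular. ∎

## 5. Proof of Theorem 1

In this section the cone is $\mathcal S$. For $i,j\ge1$ put
$$
T(i,j)=\frac{[i][j][i+j]}{[2]}.
$$
The principal specialization formula for Schur functions [Ma, I.3, Example 1] gives
$$
s_{(i+j-2,\,j-1,\,0)}(p^2,pq,q^2)=(pq)^{j-1}\,T(i,j).
$$
The left side is the character of a Schur functor applied to $\operatorname{Sym}^2\mathbb C^2$. This is a polynomial representation of $GL_2$, so its character lies in $\mathcal S$. There is no cancellation in its Schur expansion, so every term is divisible by $(pq)^{j-1}$. Hence $T(i,j)\in\mathcal S$.

**Lemma 7.** *The sequence $\omega(2m)=[m]^2$, $\ \omega(2m+1)=[m][m+1]/[2]$ is admissible.*

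*Proof.* The terms lie in $\mathcal S$, since $\omega(2m+1)=T(m,1)$. Let $m\le m'$ and $c=m'-m+1$. Direct expansion gives
$$
\begin{aligned}
[m][m']-[m-1][m'+1]&=(pq)^{m-1}[c],\\
[m+1][m']-[m-1][m'+2]&=(pq)^{m-1}[2][c].
\end{aligned}
$$
So the differences of the two sides of (7) are as follows. Here $m\ge2$ in the first three rows and $m\ge1$ in the last.

| $(j,j')$ | difference |
|---|---|
| $(2m,\,2m')$ | $(pq)^{m-1}[c]\bigl([m][m']+[m-1][m'+1]\bigr)$ |
| $(2m+1,\,2m'+1)$ | $(pq)^{m-1}\,T(m,c)$ |
| $(2m,\,2m'+1)$ | $(pq)^{m-1}\,T(m,c)$ |
| $(2m+1,\,2m'+2)$ | $(pq)^{m}\,T(m,c)$ |

All four lie in $\mathcal S$. ∎

For a path $\pi$ of length $n$ with $u(\pi)$ letters $U$, put $\nu(\pi)=[2]^{-u(\pi)}\prod_{i=0}^n[h_i]$.

**Proposition 8.** *For every integer $r\ge1$, the polynomial*
$$
F_n^{(r)}(t)=\sum_\pi\nu(\pi)^r\,t^{\deg\pi}\prod_{i=1}^nz_{i,\pi_i},
$$
*summed over the paths of length $n$, has coefficients in $\mathcal S[z]$ and is $\mathcal S[z]$-log-concave.*

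*Proof.* Fix a fibre. Let $\kappa_i\in\{0,1,2\}$ be the number of letters among $\pi_i,\pi_i'$ that equal $U$ or $D$, and let $\kappa=u(\pi)+u(\pi')$. These numbers are constant on the fibre, and $\sum_i\kappa_i=2\kappa$. So either the odd positions or the even positions form a set $I$ with $\sum_{i\in I}\kappa_i\ge\kappa$.

Each of $1,\dots,n-1$ belongs to exactly one pair $\{i-1,i\}$ with $i\in I$, and $[h_0]=[h_n]=1$. Thus $\prod_i[h_i]=\prod_{i\in I}[h_{i-1}][h_i]$, and likewise for $\pi'$. With $\omega$ as in Lemma 7, this gives
$$
\nu(\pi)\nu(\pi')=[2]^{\sum_{i\in I}\kappa_i-\kappa}\prod_{i\in I}\omega(h_{i-1}+h_i)\,\omega(h'_{i-1}+h'_i).
$$
By Lemmas 6(b) and 7 this function is tubular, and so is its $r$th power. In particular its values lie in $\mathcal S$. Taking $\pi'=L\cdots L$ shows that $\nu(\pi)\in\mathcal S$.

The monomial $\prod_iz_{i,\pi_i}z_{i,\pi_i'}$ is constant on the fibre. Multiply (8), for $g=(\nu(\pi)\nu(\pi'))^r$, by this monomial. Summing over all fibres gives the log-concavity. ∎

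The map $S\mapsto\tau_1\cdots\tau_n$ is a bijection from signatures to paths of length $n$. It satisfies $h_j=m_{2j}$, and the degree of the path is the number of descents. By (4), $F_n=F_n^{(2)}$. This proves the main assertion of Theorem 1.

For part 1, set $z_{j,M}=0$ and all other $z_{j,\tau}=1$, and compare with (1) at $y=0$. For part 2, set $z_{j,U}=(p+q)^2$, $z_{j,M}=y$ and $z_{j,L}=z_{j,D}=1$. ∎

**The Eulerian case.** Shin and Zeng [SZ] showed that Brändén's polynomials
$$
\sum_{\sigma\in\mathfrak S_{n+1}}p^{(2\text{-}13)\sigma}q^{(31\text{-}2)\sigma}t^{\operatorname{des}\sigma}=\sum_k(p+q)^ke_{n,k}\,t^k(1+t)^{n-2k}
$$
have the J-fraction with level weights $(1+t)[m]$ and partial numerator weights $t[m][m+1]$, for $m\ge1$. Here $(2\text{-}13)$ is defined like $(2\text{-}31)$, with ascents in place of descents.

By Flajolet's path expansion of J-fractions [Fl], this polynomial is $F_n^{(1)}$ at $z_{j,U}=p+q$, with the other variables equal to $1$. Likewise $\sum_ke_{n,k}t^k$ is $F_n^{(1)}$ at $z_{j,M}=0$, with the others equal to $1$. Proposition 8 therefore gives the following.

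**Corollary 9.** *Brändén's $(p,q)$-Eulerian polynomials and the reduced $\gamma$-polynomials $\sum_ke_{n,k}t^k$ are $\mathcal S$-log-concave.*

## 6. Proof of Theorem 2

Let $\mathcal C$ be the cone generated by (2).

**The sequences $\omega_i$ of Section 2 are admissible.** Each has the form
$$
\omega(2m)=\lambda Q_m+\mu Q_{m-1},\qquad\omega(2m+1)=Q_m,
$$
where $Q$ is $A$ or $B$, and $\lambda,\mu,Q_m\in\mathcal C$.

Put $\Delta(i,j)=Q_iQ_j-Q_{i-1}Q_{j+1}$. Then $\Delta(i,i-1)=0$ and $\Delta(1,j)=Q_1Q_j$. For $m\ge1$ we have
$$
A_m=\frac{(ap+(1-a)q)\,p^{m-1}-q^m}{p-q}.
$$
So for $Q=A$ and $2\le i\le j$,
$$
\Delta(i,j)=q\,\bigl(ap+(1-a)q\bigr)\,(pq)^{i-2}\,[j-i+1].
$$
For $Q=B$, exchange $p$ with $q$ and replace $a$ by $b$. Hence $\Delta(i,j)\in\mathcal C$ whenever $1\le i\le j+1$. With $m,m'$ ranging as in Lemma 7, the differences in (7) are:

| $(j,j')$ | difference |
|---|---|
| $(2m,\,2m')$ | $\lambda^2\Delta(m,m')+\mu^2\Delta(m-1,m'-1)+\lambda\mu\bigl(\Delta(m,m'-1)+\Delta(m-1,m')\bigr)$ |
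| $(2m+1,\,2m'+1)$ | $\Delta(m,m')$ |
| $(2m,\,2m'+1)$ | $\lambda\,\Delta(m,m')$ |
| $(2m+1,\,2m'+2)$ | $\mu\,\Delta(m,m')$ |

All four lie in $\mathcal C$.

**Long paths.** Encode a signature $S$ by the path of length $2n$ whose $i$th letter is $U$ if $i\in S$ is odd, $D$ if $i\in S$ is even, and $L$ if $i\notin S$. Its heights are the $m_i$, and its degree is the number of descents.

The fibre of a pair of such paths consists of pairs of such paths. By (3) and Lemma 6(b), the function $W(S)W(S')$ is tubular on each fibre.

**The variable $y$.** Fix a fibre, and let $J$ be the set of $j$ for which $v_{2j-1}$ and $v_{2j}$ are both nonzero. Consider the unordered pair of two-letter blocks that the two paths have at positions $2j-1,2j$.

For $j\notin J$ this pair is constant on the fibre. For $j\in J$ it is $\{UD,LL\}$ or $\{UL,LD\}$. Call $j$ *split* in the second case. Since dom counts the blocks $UD$, there is a constant $c\ge0$ such that
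$$
y^{\operatorname{dom}S+\operatorname{dom}S'}=y^c\prod_{j\in J}\bigl(y+(1-y)\,\mathbf 1_{\{j\text{ split}\}}\bigr).
$$
Expanding, the full weight of a pair is a $\mathcal C$-linear combination of indicator functions of sets
$$
\Omega\cap\{\text{every }j\in J_0\text{ is split}\},\tag{9}
$$
where $\Omega$ is a tube contained in the fibre and $J_0\subseteq J$.

An index $j$ is split exactly when the two signed steps at positions $2j-1,2j$ are $\eta(1,1)$ and $\eta(1,-1)$, with a common sign $\eta$. For each $j\in J_0$, merge them into one step $\eta(2,0)$. A bound $|x_{2j-1}|\le R$ is then equivalent to the two bounds
$$
|x_{2j-2}|\le R+1,\qquad |x_{2j}|\le R+1.
$$
So (9) is a tube for the merged sequence of vectors, which still lie in $V$. The endpoint of the walk is unchanged.

By Lemma 5 and (6), the indicator function of (9) satisfies (8). Summing over these sets with their coefficients, and then over all fibres, proves Theorem 2. ∎

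## 7. Proof of Theorem 3

### Part (a)

We use the following results of Brändén and Huh [BH, Theorems 3.14 and 2.10, Example 2.26]. Let $W$ be a positive function on a nonempty family of $n$-sets. Suppose that for all $Z,Z'$ in the family and all $i\in Z\setminus Z'$, there is $j\in Z'\setminus Z$ such that $Z-i+j$ and $Z'+i-j$ are in the family and
$$
W(Z)\,W(Z')\le W(Z-i+j)\,W(Z'+i-j).\tag{10}
$$
Then $\sum_ZW(Z)\prod_{i\in Z}\xi_i$ is Lorentzian. Setting each variable equal to $t$ or $s$ gives a Lorentzian polynomial $\sum_kc_kt^ks^{n-k}$, and hence $c_k/\binom nk$ is log-concave.

For a signature $S$, let $Z=S\mathbin\triangle\{2,4,\dots,2n\}$ and $W(Z)=W(S)>0$. Then $|Z|=n$, and the number of odd elements of $Z$ is the number of descents. For a pair of long paths, $x_h-x_{h-1}$ is $1$ if $h\in Z\setminus Z'$, is $-1$ if $h\in Z'\setminus Z$, and is $0$ otherwise. Also $x_0=x_{2n}=0$. Let $i\in Z\setminus Z'$.

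- If $x_i\ge1$, let $j$ be the first element of $Z'\setminus Z$ after $i$. Exchanging $i$ and $j$ subtracts $2$ from the values $x_h\ge1$ with $i\le h<j$.
- If $x_i\le0$, let $j$ be the last element of $Z'\setminus Z$ before $i$. Exchanging $i$ and $j$ adds $2$ to the values $x_h\le-1$ with $j\le h<i$.

In both cases no $|x_h|$ increases. So the new pair lies in every tube that contains the old one, including the fibre. By Section 6, $W(S)W(S')$ is a nonnegative combination of indicator functions of tubes. This proves (10). Setting the odd variables equal to $t$ and the even ones equal to $s$ proves (a).

### Part (b)

Reversal followed by complementation preserves $\mathcal X_{2n}$ and des, and exchanges $(a,\bar a,p)$ with $(b,\bar b,q)$. So we may assume $a=\bar a=1$.

Put $h=m_{i-1}-1$. By Lemma 4, an odd letter $i$ has weight $p^h(b+h)$, whether or not it raises $h$. An even letter has weight $p^h(\bar b+h)$ if it keeps $h$. It has weight $thp^{h-1}$ if it lowers $h$, where we include the factor $t$.

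Represent the state $h$ by $w^h$. With $\partial=\partial/\partial w$ and $(\Lambda f)(w,t)=f(pw,t)$, we obtain
$$
X_n=\bigl((EO)^n1\bigr)\big|_{w=0},\qquad O=(1+w)\,\Lambda\,(b+w\partial),\quad E=\Lambda\,\bigl(\bar b+(w+t)\partial\bigr).
$$

*Real zeros.* Suppose $f(w,t)$ has no zero with $\operatorname{Im}w>0$ and $\operatorname{Im}t>0$. Factoring $f$ in $w$ shows that $\operatorname{Im}(\partial f/f)\le0$ in this region. For $c>0$ and $\ell\in\{w,w+t\}$ we have $\operatorname{Im}(c/\ell)<0$ there. Hence
$$
(c+\ell\partial)f=\ell f\cdot\Bigl(\frac c\ell+\frac{\partial f}f\Bigr)
$$
has no zero in the region. The operator $\Lambda$ and multiplication by $1+w$ also preserve this property. Letting $w\to0$, Hurwitz's theorem shows that the nonzero real polynomial $X_n$ has no zero with $\operatorname{Im}t>0$. So all its zeros are real.

*Coefficientwise log-concavity.* Take a second copy $w',t'$ of the variables, and mark the corresponding expressions and operators by primes. Let $\mathcal K$ be the cone generated by
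$$
p,\quad b,\quad\bar b,\quad ww',\quad tt',\quad w+w',\quad t+t',\quad wt'+w't.
$$
It is preserved by $\Lambda\Lambda'$ and by multiplication by $(1+w)(1+w')$. It contains $\lambda\lambda'$ and $\lambda\mu'+\lambda'\mu$ for all $\lambda,\mu\in\{0,1,w,t,w+t\}$.

For each generator $g$ there is $\lambda\in\{0,1,w,t\}$ with $\partial'g=\lambda$ and $\partial g=\lambda'$. Moreover $\partial\partial'g\in\{0,1\}$. By the Leibniz rule, $\mathcal K$ is preserved by $\partial\partial'$, and by $\ell\partial+\ell'\partial'$ for $\ell\in\{w,w+t\}$. So for $c\in\{b,\bar b\}$ it is preserved by
$$
(c+\ell\partial)(c+\ell'\partial')=c^2+c\,(\ell\partial+\ell'\partial')+\ell\ell'\,\partial\partial'.
$$
Thus $OO'$ and $EE'$ preserve $\mathcal K$.

Setting $w=w'=0$, we see that $X_n(t)X_n(t')$ is a combination of terms $(tt')^i(t+t')^j$ with coefficients in $\mathbb N[p,b,\bar b]$. In each such term, the coefficient of $t^lt'^k$ is at least that of $t^{l+1}t'^{k-1}$ when $k\le l$, because binomial coefficients are symmetric and unimodal. This proves (b). ∎

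## 8. Limits of the results

**Theorem 1 cannot be upgraded to real-rootedness in its full generality.** Take $n=20$, $p=1$ and $q=0$, so that every $\nu(\pi)=1$. Choose $z_{j,\tau}\in\{0,1\}$ to allow only $U$ at positions $1,2$, only $D$ or $L$ at $3,\dots,7$, only $U$ or $L$ at $8,\dots,15$, and only $D$ at $16,\dots,20$. Then
$$
F_{20}(t)=\sum_{j=0}^2\binom5j\binom8{3+j}t^{5+j}=t^5(56+350t+560t^2),
$$
which has nonreal zeros.

**Theorem 2 needs some restriction on the parameters.** Take $n=4$, $p=y=0$, $\bar a=b=\bar b=1$ and $a=q^3$. Lemma 4 gives
$$
X_4=q^{12}+(3q^{11}+2q^{10}+q^9)\,t+(q^{11}+q^{10})\,t^2,
$$
which is not log-concave for large $q$.

I do not know whether the polynomial (1), at $y=1$, has only real zeros for all positive $p\ne q$.
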